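\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\newcommand{\eit}{\tilde{e}_i}
\newcommand{\fit}{\tilde{f}_i}
\newcommand{\vep}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title[Young walls without perfect crystals]
{Crystal bases and Young walls\\ without perfect crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kang's theorem that the reduced proper Young
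walls form the crystal of a basic representation of a quantum affine
algebra. Raise the $k$-th column of a wall by $k$ periods and count the
added blocks of each color at each height. These numbers are the
coordinates of the Kashiwara embedding. One argument covers all six
families, and the only results quoted are the existence of crystal
bases and the tensor product theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Kashiwara's theory of \emph{crystal bases} \cite{Kas91} attaches a
colored graph $B(\la)$ to each irreducible integrable highest weight
module over a quantum group. For the basic representations of
$U_q(A_n^{(1)})$, Misra and Miwa \cite{MM} described this graph by Young
diagrams. Kang \cite{Kang} extended their description to the types
$A_{2n-1}^{(2)}$, $D_n^{(1)}$, $A_{2n}^{(2)}$, $D_{n+1}^{(2)}$ and
$B_n^{(1)}$ by introducing \emph{Young walls}. His main theorem
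identifies $B(\la)$, for $\la$ of level 1, with the crystal $\Y(\la)$ of
\emph{reduced proper Young walls}.

Kang's proof rests on the \emph{path realization} of \cite{KMN1,KMN2}.
It therefore needs the general theory of \emph{perfect crystals} and, in
each type, a finite dimensional module whose crystal is perfect. The
signatures of walls and paths are then compared in tables, color by
color; this is carried out for $B_n^{(1)}$, and the other types are left
to the reader. Later Young wall models use energy functions
\cite{FHKS,Lau} or a simpler notion of column \cite{FHKK}, but they too
are derived from the path realization.

Our aim is to prove Kang's theorem with no perfect crystals, paths,
energy functions or tables of signatures. We raise the $k$-th column of
a wall by $k$ periods of the stacking pattern. The wall is reduced
exactly when the raised columns form an increasing chain, and then
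reading its signs column by column is the same as reading them from top
to bottom. In the latter order, the partial sums of the signs are the
linear forms that govern the \emph{Kashiwara embedding}. This gives both
the stability of $\Y(\la)$ under the Kashiwara operators and the
isomorphism with $B(\la)$, affine weights included. So that no work is
moved into a citation, we also include the short deduction of the
embedding from the tensor product theorem.

Several ingredients are borrowed. The embedding is due to Kashiwara
\cite{Kas93}, the coordinates are those of \cite{NZ,Nak}, and our proof
of it adapts the arguments of Kashiwara and Joseph \cite{Kas93,Jos}. The
blocks that land at the same height form a \emph{ladder}. Ladders go
back to James \cite{Jam} and were used to compute global bases in
\cite{LLT} and, for Young walls, in \cite{KK}. The pairwise cancellation
in Lemma \ref{lem:free} is the phenomenon that Kang's tables verify case
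by case. The closest earlier work concerns type $A_n^{(1)}$, where Kim
\cite{Kim} and Kim and Shin \cite{KS} related Young walls to Nakajima
monomials and to the Kashiwara embedding; we claim no novelty for the
correspondence in that type. Tingley \cite{Tin} matched another
partition crystal with a monomial crystal by adding one box at a time
and comparing strings of brackets, much as we do in
Section \ref{sec:main}. What is offered here is a complete proof of
Kang's theorem along these lines, for all of his types at once.

Section \ref{sec:crystal} states the facts we quote, and
Section \ref{sec:emb} turns them into a criterion for recognizing
$B(\la)$. Sections \ref{sec:walls} and \ref{sec:structure} recall Young
walls and their Kashiwara operators and put the definitions in a form
independent of the type. The main theorem (Theorem \ref{thm:main}) is
proved in Section \ref{sec:main}, which ends with an example.

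\section{Crystal bases}\label{sec:crystal}

Let $U_q(\g)$ be a quantum affine algebra with index set
$I=\{0,1,\dots,n\}$, simple roots $\alpha_i$, simple coroots $h_i$,
fundamental weights $\La_i$ and Cartan integers
$a_{ij}=\langle h_i,\alpha_j\rangle$. We write $P$ for the affine weight
lattice and $P^+$ for the set of dominant integral weights.

By a \emph{crystal} we mean a set $B$ with maps $\wt:B\to P$ and
$\eit,\fit:B\to B\cup\{0\}$ subject to two conditions. First,
$\fit b=b'$ is equivalent to $\eit b'=b$ for $b,b'\in B$, and implies
$\wt b'=\wt b-\alpha_i$. Second, the numbers
$\vep_i(b)=\max\{k\mid \eit^kb\ne0\}$ and
$\vphi_i(b)=\max\{k\mid \fit^kb\ne0\}$ are finite and satisfy
\begin{equation}\label{eq:wt}
\vphi_i(b)-\vep_i(b)=\langle h_i,\wt b\rangle .
\end{equation}
In a tensor product of crystals, weights add and
\begin{equation}\label{eq:tensor}
\vep_i(b\otimes b')=
\max\bigl(\vep_i(b),\ \vep_i(b')-\langle h_i,\wt b\rangle\bigr).
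\end{equation}
The operator $\fit$ acts on $b'$ if the second term attains this
maximum, that is, if $\vphi_i(b)\le\vep_i(b')$. Otherwise it acts on
$b$. The letters $F$ and $G$ will denote finite, possibly empty,
products of the operators $\tilde f_j$.

\begin{prop}[\cite{Kas91}]\label{prop:kas}
Let $\la,\mu,\nu\in P^+$.

{\rm (a)} The crystal graph $B(\la)$ of the irreducible module $V(\la)$
is a crystal. It has an element $u_\la$ of weight $\la$, and all its
elements have the form $Fu_\la$.

{\rm (b)} There is an injection $B(\mu+\nu)\to B(\mu)\otimes B(\nu)$
which commutes with all $\eit,\fit$ and sends $u_{\mu+\nu}$ to
$u_\mu\otimes u_\nu$.
\end{prop}

\section{The Kashiwara embedding}\label{sec:emb}

The results of this section are standard, and a reader who knows
\cite[Theorem 3.2]{Nak} needs only the statements.

Let $\iota=(\dots,i_2,i_1)$ be a sequence in which every element of $I$
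occurs infinitely often. Let $Z_\iota$ be the set of finitely supported
sequences $x=(\dots,x_2,x_1)$ of nonnegative integers, and let $\zero$
be the zero sequence. Put
\[
\sigma_p(x)=x_p+\sum_{s>p}a_{i_pi_s}x_s,
\qquad
\vep_i(x)=\max_{p:\ i_p=i}\sigma_p(x)\ \ge 0 .
\]
We obtain $\fit x$ by adding 1 to $x_p$, where $p$ is the least index at
which this maximum is attained.

\begin{thm}[\cite{Kas93,Jos,Nak}]\label{thm:emb}
For $\la\in P^+$, the rule $Fu_\la\mapsto F\zero$, where $Fu_\la\ne0$,
is a well-defined map $B(\la)\to Z_\iota$ which preserves every
$\vep_j$.
\end{thm}

\begin{proof}
Suppose that $Fu_\la=F'u_\la\ne0$ and that $F\zero$ and $F'\zero$ are
supported in $\{1,\dots,N\}$. We show by induction on $N$, for all
$\iota$ and $\la$, that $F\zero=F'\zero$ and
$\vep_j(Fu_\la)=\vep_j(F\zero)$. If $N=0$, both products are empty and
there is nothing to prove.

Let $N>0$, and let $r$ be the common length of $F$ and $F'$. For any
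$\nu\in P^+$ we have $F(u_\la\otimes u_\nu)=Fu_\la\otimes u_\nu$, and
likewise for $F'$. This element has the same $\vep_j$ as $Fu_\la$. By
Proposition \ref{prop:kas}(b) we may therefore enlarge $\la$ and assume
that $\langle h_j,\la\rangle>2r$ for all $j$.

Now put $i=i_1$, $\nu=\langle h_i,\la\rangle\La_i$ and $\mu=\la-\nu$.
Write $x=(x',x_1)$ with $x'\in Z_{\iota'}$, where
$\iota'=(\dots,i_3,i_2)$. We claim that, for some $G$ and $x_1$,
\begin{equation}\label{eq:split}
F(u_\mu\otimes u_\nu)=Gu_\mu\otimes\fit^{\,x_1}u_\nu,
\qquad F\zero=(G\zero,x_1),
\end{equation}
and that these two elements have the same $\vep_j$. Apply the factors of
$F$ one at a time, and suppose that we have reached
$b\otimes\fit^{\,x_1}u_\nu$ and $x=(x',x_1)$, with $b=Gu_\mu$ and
$x'=G\zero$. The induction on $N$ gives $\vep_j(b)=\vep_j(x')$. For the
color $j$, the second term in \eqref{eq:tensor} equals
\[
-\langle h_j,\wt b\rangle<0\quad(j\ne i),
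\qquad
x_1-\langle h_i,\wt b\rangle=\sigma_1(x)\quad(j=i).
\]
So the two elements have the same $\vep_j$. In both of them,
$\tilde f_j$ increases $x_1$ if $j=i$ and $\sigma_1(x)\ge\vep_i(x')$,
and acts on the left component otherwise. This proves the claim.

The same argument gives $G'$ and $x_1'$ for $F'$. Then $x_1'=x_1$ and
$G'u_\mu=Gu_\mu\ne0$, so $G'\zero=G\zero$ by induction. Hence
$F'\zero=F\zero$ by \eqref{eq:split}.
\end{proof}

\begin{cor}\label{cor:crit}
Let $X$ be a crystal, let $u\in X$ have weight $\la\in P^+$, and let
$\Phi:X\to Z_\iota$ be a map such that, for all $b\in X$ and $i\in I$,
\begin{enumerate}
\item[(i)] $\Phi(b)=\zero$ if and only if $b=u$,
\item[(ii)] $\vep_i(\Phi(b))=\vep_i(b)$,
\item[(iii)] $\Phi(\fit b)=\fit\Phi(b)$ whenever $\fit b\ne0$.
\end{enumerate}
Then $X$ is isomorphic to $B(\la)$, with $u$ corresponding to $u_\la$.
\end{cor}

\begin{proof}
First, $\fit$ is injective on $Z_\iota$. Indeed, if it increases $x_p$,
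then it increases $\sigma_s$ (for $i_s=i$) by $2$, $1$ or $0$ according
as $s<p$, $s=p$ or $s>p$. So $p$ is the greatest index at which
$\vep_i(\fit x)$ is attained.

Let $b\ne u$, let $p$ be the greatest index with $\Phi(b)_p>0$, and put
$i=i_p$. Then $\vep_i(b)\ge\sigma_p(\Phi(b))>0$, so $b=\fit b'$ and
$\Phi(b)=\fit\Phi(b')$ for some $b'$. Here $i$ depends only on
$\Phi(b)$. By induction on the sum of the coordinates, $\Phi$ is
injective and every element of $X$ has the form $Fu$. All this applies
equally to the map of Theorem \ref{thm:emb}.

If $Fu$ and $Fu_\la$ are both nonzero, they have the same weight and the
same image $F\zero$, hence the same $\vep_i$ and $\vphi_i$. By induction
on the length of $F$, we have $Fu=0$ if and only if $Fu_\la=0$. Thus the
two injections have the same image, and $Fu\mapsto Fu_\la$ is an
isomorphism.
\end{proof}

\section{Young walls}\label{sec:walls}

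We recall the objects of \cite{Kang}, extending each column downward
without end. The \emph{pattern} is a stack of unit cubes, called
\emph{layers}, numbered upward by the integers. A layer is of one of
three kinds: a single block of color $j$, written $j$; two blocks of
half height, both of color $j$, written $\frac jj$; or two blocks of
half thickness with colors $j$ and $j'$, written $j|j'$. The pattern is
periodic. The table gives one period, read upward, and the indices $m$
for which $\La_m$ has level 1.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\text{type}&\text{period}&m\\ \hline
A_n^{(1)},\ n\ge1&0,1,\dots,n&0,\dots,n\\
A_{2n-1}^{(2)},\ n\ge3&0|1,\,2,\dots,n-1,\,n,\,n-1,\dots,2&0,1\\
D_n^{(1)},\ n\ge4&0|1,\,2,\dots,n-2,\,(n-1)|n,\,n-2,\dots,2&0,1,n-1,n\\
A_{2n}^{(2)},\ n\ge2&\frac00,\,1,\dots,n-1,\,n,\,n-1,\dots,1&0\\
D_{n+1}^{(2)},\ n\ge2&\frac00,\,1,\dots,n-1,\,\frac nn,\,n-1,\dots,1&0,n\\
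B_n^{(1)},\ n\ge3&0|1,\,2,\dots,n-1,\,\frac nn,\,n-1,\dots,2&0,1,n
\end{array}
\]
Fix $\la=\La_m$ from the table, and number the layers so that layer 0
contains the color $m$. Let $\ell$ be the number of layers in a period,
and let $T$ be the translation upward by $\ell$ layers. Each pattern
walks along the Dynkin diagram, in the following sense.

\begin{enumerate}
\item[(P1)] Adjacent layers have no color in common.
\item[(P2)] Suppose that layer $t$ contains the color $j$. For $i\ne j$,
let $d^{\pm}$ be the number of $i$-blocks in layer $t\pm1$. Then
$-a_{ij}=d^-+d^+$ if layer $t$ is a single block, and $-a_{ij}=d^-=d^+$
otherwise.
\end{enumerate}
Both are read off the table. (The entries equal to $-2$ are $a_{01}$ and
$a_{10}$ for $A_1^{(1)}$; $a_{01}$ for $A_{2n}^{(2)}$ and
$D_{n+1}^{(2)}$; $a_{n-1,n}$ for $A_{2n-1}^{(2)}$ and $A_{2n}^{(2)}$;
and $a_{n,n-1}$ for $D_{n+1}^{(2)}$ and $B_n^{(1)}$.)

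A \emph{column} is a set of blocks which, for some $t$, contains all
layers below layer $t$ and no block above layer $t$, and which does not
contain an upper half-height block without the lower one. We then say
that it \emph{ends in} layer $t$. A column is \emph{full} if it is a
union of layers. Note that a full column ends in two adjacent layers,
and any other column in exactly one.

The \emph{ground-state wall} $Y_\la=(g_k)_{k\ge0}$ is the following
sequence of columns. In type $A_n^{(1)}$, $g_k$ consists of the layers
below layer $-k$. In the other types it consists of the negative layers
and one block of layer 0. If that layer is $\frac mm$, this is the lower
block. If it has two colors $m$ and $m'$, this is the $m'$-block for
even $k$ and the $m$-block for odd $k$.

A sequence of columns $y_0,y_1,\dots$ is drawn from right to left, with
two conventions. The two blocks of a layer $j|j'$ exchange front and
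back from each column to the next. In type $A_n^{(1)}$, the column $y_k$
is drawn shifted up by $k$ units. Thus all the $g_k$ are drawn with the
same shape. Erasing what lies below height 0 gives the pictures of
\cite{Kang}.

\begin{defi}[\cite{Kang}]
(a) A \emph{Young wall} is a sequence of columns $Y=(y_k)_{k\ge0}$ with
$y_k\supseteq g_k$ for all $k$ and $y_k=g_k$ for large $k$, such that no
block of $y_1,y_2,\dots$ has free space to its right.

(b) In type $A_n^{(1)}$ all Young walls are \emph{proper}. In the other
types, $Y$ is \emph{proper} if its full columns have distinct heights.

(c) A \emph{$\delta$-column} is a piece of a column with as many blocks
of each color as one period, so that removing it from $y$ leaves
$T^{-1}y$. A proper Young wall is \emph{reduced} if no removal of a
$\delta$-column leaves a proper Young wall.
\end{defi}

We write $\F(\la)$ for the set of proper Young walls and $\Y(\la)$ for
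the set of reduced ones. A single relation describes both sets. If a
layer contains the color $i$, we call the set of its $i$-blocks an
\emph{$i$-cell}; it has one or two elements. For columns $y$ and $z$,
define
\[
y\prec z\quad\Longleftrightarrow\quad
\text{every cell that meets $y$ is contained in $z$.}
\]
This is the same as $y\subseteq z$, except that $y\prec y$ fails when
the top of $y$ is a lower half-height block. The relation $y\prec z$
persists if $y$ shrinks or $z$ grows.

\begin{lem}\label{lem:chain}
Let $Y=(y_k)$ be a sequence of columns with $y_k=g_k$ for large $k$, and
put $z_k=T^ky_k$.

{\rm (a)} $Y$ is a proper Young wall if and only if
$y_k\not\prec y_{k+1}$ for all $k$.

{\rm (b)} In that case, $Y$ is reduced if and only if
$z_0\prec z_1\prec z_2\prec\cdots$.
\end{lem}

\begin{proof}
(a) The condition on free space implies $y_k\supseteq g_k$, by
descending induction on $k$, and it suffices to test properness on
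adjacent columns. In type $A_n^{(1)}$, both sides say that
$y_{k+1}\subsetneq y_k$. In the other types, both sides allow
$y_{k+1}\subsetneq y_k$ and forbid $y_k\subsetneq y_{k+1}$. There remain
pairs of columns of equal volume. If they are full, both sides forbid
them. If their tops are lower half-height blocks, both sides allow them.
If their tops have half thickness, both sides allow them exactly when
the two colors differ.

(b) Replacing $y_k$ by the smaller column $T^{-1}y_k$ preserves
$y_{k-1}\not\prec y_k$. By (a), the result is a proper Young wall if and
only if $T^{-1}y_k\not\prec y_{k+1}$, that is, $z_k\not\prec z_{k+1}$.
\end{proof}

\section{The crystal structure}\label{sec:structure}

In a finite word in the signs $+$ and $-$, cancel adjacent pairs $+-$
repeatedly, until the surviving letters read $-\cdots-+\cdots+$. The
\emph{excess} of a set of letters is its number of $-$'s less its number
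of $+$'s. Since no cancelled pair encloses a surviving letter, we have:

\begin{enumerate}
\item[(S1)] The first surviving $+$ is not immediately preceded by a
$+$, and the last surviving $-$ is not immediately followed by a $-$.
\item[(S2)] The excess of a prefix is at most the number of surviving
$-$'s. Equality holds if the prefix stops just after the last surviving
$-$ or just before the first surviving $+$. It fails if the prefix
contains a surviving $+$.
\end{enumerate}

\begin{defi}[\cite{Kang}]\label{def:op}
Let $Y\in\F(\la)$ and $i\in I$. Under each column write one $-$ for each
$i$-block that can be removed from it in succession, and then one $+$
for each $i$-block that can be added to it in succession, without
leaving $\F(\la)$. Read these signs from left to right and cancel. Then
$\eit$ removes an $i$-block from the column of the last surviving $-$,
and $\fit$ adds an $i$-block to the column of the first surviving $+$.
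The result is $0$ if there is no such sign. Finally,
$\wt Y=\la-\sum_jk_j\alpha_j$, where $k_j$ counts the $j$-blocks added
to $Y_\la$.
\end{defi}

It is easier to let each column ignore its neighbors. By (P1), a column
$y$ ends in at most one layer containing the color $i$. If there is such
a layer, and $C$ is its $i$-cell, the \emph{$i$-word} of $y$ is
\[
(-)^{|C\cap y|}\,(+)^{|C\setminus y|},
\]
and we say that these signs \emph{belong to} $C$. Otherwise the $i$-word
is empty. The signs stand for the $i$-blocks that can be removed from or
added to $y$ on its own. The definition of $g_k$ gives:

\begin{enumerate}
\item[(G)] Counting all colors, $g_k$ has one $-$ and one $+$. The $+$
of $g_0$ belongs to the $m$-cell of layer 0. The $-$ of $g_k$ and the
$+$ of $g_{k+1}$ belong to the same cell, and its color occurs in only
one layer of a period.
\end{enumerate}
From now on the type enters only through (P1), (P2), (G) and
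Lemma \ref{lem:chain}.

\begin{lem}\label{lem:cartan}
Adding a $j$-block to a column changes the excess of its $i$-word by
$a_{ij}$.
\end{lem}

\begin{proof}
If $i=j$, one $+$ becomes a $-$. Let $i\ne j$, and let the block lie in
layer $t$. If it is the first block placed in that layer, the column
ceases to end in layer $t-1$ and loses $d^-$ minus signs. If it
completes the layer, the column now ends in layer $t+1$ as well and
gains $d^+$ plus signs. Nothing else changes, so the claim is (P2).
\end{proof}

Take $N$ so large that $y_k=g_k$ for $k\ge N$ in all the walls under
discussion. Let $w_i(Y)$ be the concatenation of the $i$-words of
$y_N,\dots,y_1,y_0$, omitting the $-$ of $y_N$ if there is one. By (G),
increasing $N$ only puts pairs $+-$ in front.

\begin{lem}\label{lem:free}
The word of Definition \ref{def:op} is obtained from $w_i(Y)$ by
deleting some adjacent pairs $+-$. Hence $\eit Y$ and $\fit Y$ may be
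computed from $w_i(Y)$.
\end{lem}

\begin{proof}
Call a cell a \emph{witness at $k$} if it meets $y_k$ and is not
contained in $y_{k+1}$. By Lemma \ref{lem:chain}(a), membership in
$\F(\la)$ means that there is a witness at every $k$. Adding blocks to
$y_0$ destroys no witness. Adding $i$-blocks to $y_{k+1}$, or removing
$i$-blocks from $y_k$, affects a single cell $C$. It takes us out of
$\F(\la)$ exactly when $C$ is the only witness at $k$ and we fill it,
respectively empty it, completely.

So $y_{k+1}$ keeps all its $+$'s and $y_k$ keeps all its $-$'s, unless
the only witness at $k$ is an $i$-cell $C$. In that case both columns
end in the layer of $C$. Indeed, the other layers contain no witness;
the lower ones lie in $y_k$, hence in $y_{k+1}$, and the higher ones
miss $y_{k+1}$, hence miss $y_k$. Thus $y_{k+1}$ loses exactly one $+$
and $y_k$ loses exactly one $-$, which deletes an adjacent pair.

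Finally, no block of $g_k$ can be removed. So for $k\ge N$ the $-$ of
$y_k$ is lost, and with it the $+$ of $y_{k+1}$. These are the signs
omitted from $w_i(Y)$.
\end{proof}

\begin{prop}\label{prop:F}
The set $\F(\la)$ is a crystal, and $\vep_i(Y)$ and $\vphi_i(Y)$ are the
numbers of surviving $-$'s and $+$'s in $w_i(Y)$.
\end{prop}

\begin{proof}
By (S1), the effect of $\fit$ on $w_i(Y)$ is to reverse the first
surviving $+$, and that of $\eit$ is to reverse the last surviving $-$.
The cancelled pairs are unchanged. This gives everything except
\eqref{eq:wt}, which says that $w_i(Y)$ has excess
$-\langle h_i,\wt Y\rangle$. That holds for $Y_\la$ by (G), and hence
for all $Y$ by Lemma \ref{lem:cartan}.
\end{proof}

\section{Crystal graphs for basic representations}\label{sec:main}

Number the cells in the layers $0,1,2,\dots$ upward as $C_1,C_2,\dots$,
taking the two cells of a layer $j|j'$ in either order. Let $i_p$ be the
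color of $C_p$, and let $\iota=(\dots,i_2,i_1)$. For a wall $Y=(y_k)$
with raised columns $z_k=T^ky_k$, define $\Phi(Y)\in Z_\iota$ by
\[
\Phi(Y)_p=\sum_{k\ge0}\bigl|C_p\cap(z_k\setminus T^kg_k)\bigr| .
\]
Each $T^kg_k$ contains all the negative layers, so every added block is
counted exactly once. In particular, $\Phi(Y)=\zero$ if and only if
$Y=Y_\la$.

\begin{thm}[Kang]\label{thm:main}
In each of the six families, and for each $\la=\La_m$ of level 1, the
Kashiwara operators map $\Y(\la)$ into $\Y(\la)\cup\{0\}$. The resulting
$U_q(\g)$-crystal $\Y(\la)$ is isomorphic to $B(\la)$, with $Y_\la$
corresponding to $u_\la$.
\end{thm}

\begin{proof}
Note that $Y_\la\in\Y(\la)$, since it has no added blocks. Fix
$Y\in\Y(\la)$ and $i\in I$, and consider only indices $p$ with $i_p=i$.
The columns $y_k$ and $z_k$ have the same $i$-word. Throughout the
proof, we assign each letter of $w_i(Y)$ to the cell to which it belongs
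\emph{in the raised column}. Put
\[
L_p=\{\text{all letters of cells above $C_p$}\}\cup
\{\text{the $-$'s of $C_p$}\}.
\]

\medskip\noindent
\emph{Step 1: the excess of $L_p$ is $\sigma_p(\Phi(Y))$.}
This makes sense for any sequence of columns $y_k\supseteq g_k$ with
equality for $k\ge N$, so we may start from $Y_\la$ and add one block at
a time. Let $t\ge0$ be the layer of $C_p$.

For $Y_\la$ we use (G). The $+$ of $g_0$ lies in layer 0, so it is not
in $L_p$. The other letters come in pairs: a $-$ in some layer $r$ and a
$+$ in layer $r+\ell$, where $r\equiv t\pmod\ell$. Since $r\ge t$ is
then equivalent to $r+\ell>t$, the set $L_p$ contains both letters or
neither. So its excess is $0$.

Now add a $j$-block in layer $r$ of a raised column $z$. By definition,
$\sigma_p$ changes by $0$, $\delta_{ij}$ or $a_{ij}$ according as $r<t$,
$r=t$ or $r>t$. (Distinct colors $i,j$ in one layer have $a_{ij}=0$, by
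(P1) and (P2).) Both before and after the addition, $z$ ends in layer
$r$, and its contribution to $L_p$ is
\[
\text{nothing if } r<t,\qquad
(-)^{|C_p\cap z|}\ \text{ if } r=t,\qquad
\text{its whole $i$-word if } r>t .
\]
Using Lemma \ref{lem:cartan} in the last case, we see that the excess of
$L_p$ changes by the same amount as $\sigma_p$.

\medskip\noindent
\emph{Step 2: along $w_i(Y)$ the cells descend weakly, and within each
cell the $-$'s precede the $+$'s.}
Since $Y$ is reduced, $z_0\prec z_1\prec\cdots$ by
Lemma \ref{lem:chain}(b). The word runs through these columns in
decreasing order, which gives the first assertion. If $z_k$ has a $-$ in
a cell $C$, then $z_k$ meets $C$. So $z_{k+1},z_{k+2},\dots$ contain $C$
and have no $+$ in it. This gives the second assertion.

Thus every $L_p$ is a prefix of $w_i(Y)$. By Step 1 and (S2),
\begin{equation}\label{eq:bound}
\sigma_p(\Phi(Y))\le\vep_i(Y)\qquad\text{whenever } i_p=i.
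\end{equation}

\medskip\noindent
\emph{Step 3: the operator $\fit$.}
Suppose that $\fit Y\ne0$. The first surviving $+$ lies in some column
$z_k$. Its cell is some $C_p$, as $z_k$ contains all the negative
layers. By (S1) and Step 2, it is the first $+$ of $C_p$, and the prefix
before it is $L_p$. By (S2), equality holds in \eqref{eq:bound} for this
$p$. It fails for every smaller index, because the corresponding prefix
contains our $+$. Hence $\Phi(\fit Y)=\fit\Phi(Y)$.

Moreover, $z_{k+1}\supseteq z_k$ contains all layers below $C_p$ and has
no $+$ in $C_p$, so it contains $C_p$. Adding a block of $C_p$ to $z_k$
therefore preserves the chain $z_0\prec z_1\prec\cdots$, and $\fit Y$ is
reduced.

\medskip\noindent
\emph{Step 4: the operator $\eit$.}
Suppose that $\eit Y\ne0$. The last surviving $-$ lies in some column
$z_k$. Its cell is some $C_p$, as the block to be removed is an added
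one. By (S1) and Step 2, it is the last $-$ of $C_p$, and the prefix
ending with it is $L_p$. By (S2), equality holds in \eqref{eq:bound} for
this $p$, so $\vep_i(\Phi(Y))=\vep_i(Y)$. The same is true if
$\eit Y=0$, for then \eqref{eq:bound} makes both sides zero.

Moreover, if $\eit Y\ne0$ and $k>0$, then $z_{k-1}\subseteq z_k$ has no
block above the layer of $C_p$ and no $-$ in $C_p$, so it misses $C_p$.
Removing a block of $C_p$ from $z_k$ therefore preserves the chain, and
$\eit Y$ is reduced.

\medskip
We have shown that $\Y(\la)$ is a subcrystal of the crystal $\F(\la)$ of
Proposition \ref{prop:F}, and that $\Phi$ satisfies conditions
(i)--(iii) of Corollary \ref{cor:crit} with $u=Y_\la$. The theorem
follows.
\end{proof}

The proof also identifies the isomorphism: $Y$ goes to the element of
$B(\la)$ whose image under the Kashiwara embedding is $\Phi(Y)$.

\begin{example}
Take type $A_4^{(2)}$ and $\la=\La_0$. The period is $\frac00,1,2,1$,
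and the $0$-cells are $C_1,C_5,C_9,\dots$. Form $Y$ by stacking blocks
of colors $0,1,2,1,0$ on $g_0$ and blocks of colors $0,1$ on $g_1$. The
raised columns have heights $4\frac12,\,6,\,8\frac12,\,12\frac12,\dots$,
so $Y$ is reduced, and
\[
\Phi(Y)=(\dots,0,0,1,2,1,1,1,1).
\]
With $N=3$, we have $w_0(Y)=(+)(-+)(-+)$. The three groups come from
$z_3$, $z_2$, $z_0$ and belong to $C_{13}$, $C_9$, $C_5$. The prefixes
$L_{13},L_9,L_5,L_1$ have lengths $0,2,4,5$ and excesses $0,0,0,-1$, in
agreement with
\[
\sigma_{13}=\sigma_9=0,\qquad \sigma_5=2-2=0,\qquad
\sigma_1=1-2-2+4-2=-1 .
\]
Thus $\tilde f_0$ adds a $0$-block to $y_0$, and it raises the fifth
coordinate of $\Phi(Y)$ from $2$ to $3$.
\end{example}

\end{document}
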